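\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\Ra}{\longrightarrow}
\newcommand{\til}{\widetilde}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Quasiprojective three-manifold groups without largeness]{Quasiprojective three-manifold groups without largeness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Biswas and Mj on compact $3$-manifolds with quasiprojective fundamental group. It does not use the work of Agol, Wise and Kahn--Markovic, Bauer's theorem on pencils, or the Arapura--Nori theorem on solvable groups. They are replaced by a dimension count for logarithmic forms, an application of the Hodge index theorem to the divisor at infinity, and a classical harmonic map argument.
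\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The fundamental groups of smooth connected complex quasiprojective varieties are known as quasiprojective groups. After work on K\"ahler $3$-manifold groups \cite{ds,ko1,ko2} and partial results in the quasiprojective case \cite{dps,fs}, Biswas and Mj \cite[Theorems 1.1 and 3.4]{bm} proved the theorem below. The purpose of this paper is to prove it by simpler means.

Our $3$-manifolds are connected and need not be orientable. {\bf No boundary component is a sphere or a projective plane.} Spheres are also excluded in \cite{bm}. Projective planes are not mentioned there, but the statement fails if they are allowed; Remark \ref{rp2} gives an example and says what is true in that case. Seifert fibrations are understood as in \cite[\S 3]{scott}, so fibered solid Klein bottles are permitted.

\begin{theorem}[{See Theorem \ref{main}}]\label{main0}
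Suppose that the fundamental group $G$ of a compact $3$-manifold $N$, possibly with boundary, is quasiprojective. Then $N$ is Seifert-fibered, or $G$ is virtually free, or $G$ is virtually a surface group.
\end{theorem}

The proof in \cite{bm}, the only one we know of, starts from largeness: unless $N$ is Seifert-fibered or a Sol manifold, a finite index subgroup of $G$ maps onto a non-abelian free group. For closed hyperbolic manifolds this rests on the work of Agol, Wise and Kahn--Markovic \cite{agol,wise,km}. Bauer's theorem \cite{bauer} then gives a pencil, and an orbifold exact sequence gives a finitely generated normal subgroup. Sol manifolds are excluded by the theorem of Arapura and Nori \cite{an}.

We use none of these results. Write $vb_1(G)$ for the supremum of $b_1$ over the finite index subgroups of $G$. Our argument has two parts.
\begin{enumerate}
\item If $vb_1(G)=\infty$, the inequality $b_2\le b_1$ for $3$-manifolds forces two logarithmic $1$-forms on a finite cover to be proportional. A level curve of their ratio gives the normal subgroup directly (Proposition \ref{pencil}).
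\item If $vb_1(G)<\infty$, only Sol manifolds and closed hyperbolic manifolds have to be excluded. Both are handled by the following observation, which is the new ingredient.
\end{enumerate}

\begin{prop}[{See Proposition \ref{meridian}}]
Let $X$ be a smooth quasiprojective surface whose fundamental group $G$ is residually finite and not virtually abelian. If a meridian of the divisor at infinity is a nontrivial element of a malnormal infinite cyclic subgroup of $G$, then $vb_1(G)=\infty$.
\end{prop}

This excludes Sol manifolds at once. In the hyperbolic case it shows that $G$ is the group of a \emph{projective} surface, contrary to a theorem of Carlson and Toledo \cite{ct}. That theorem is not used in \cite{bm}, so we include its short proof for dimension three. Like \cite{bm}, we use the Geometrization Theorem and the classical results on normal subgroups of $3$-manifold groups. Apart from geometrization, every result we rely on dates from before 1990.

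Several ideas are borrowed. Kotschick \cite{ko1} treated the K\"ahler case by dividing according to the virtual first Betti number and using \cite{luecke,kojima,ct}. The use of a finitely generated normal subgroup coming from a fiber is taken from \cite{ko2,bm}, and the description of the quotient goes back to \cite{nori,cat}. The dimension count is the one behind the Castelnuovo--de Franchis inequality; see \cite{gl} for its use on fundamental groups and \cite{pt} for logarithmic inequalities of this kind. Proposition \ref{meridian} combines a relation of Mumford \cite{mumford} with the Hodge index theorem for disjoint divisors, a tool familiar from work such as Totaro's \cite{totaro}. We have not found the proposition itself in the literature.

We do not revisit the further results of \cite{bm} on realization, free products and good complexifications.

\section{Preliminaries}

\subsection{Three-manifold groups}

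We use the Geometrization Theorem through three standard consequences (see \cite{afw}): the Poincar\'e conjecture; the fact that a closed orientable irreducible $3$-manifold with no incompressible torus is Seifert-fibered or hyperbolic; and the residual finiteness of compact $3$-manifold groups \cite{hempel-rf}. We also need three older theorems.

\begin{theorem}[\cite{luecke,kojima}]\label{lk}
A closed orientable irreducible $3$-manifold $N$ containing an incompressible torus is finitely covered by a torus bundle, or has $vb_1(\pi_1(N))=\infty$.
\end{theorem}

\begin{theorem}[\cite{hempel,jaco}]\label{normal}
Let $N$ be a compact orientable $3$-manifold. Suppose that $\pi_1(N)$ has a nontrivial finitely generated normal subgroup $H$ with $b_1(\pi_1(N)/H)\ge2$. Then $N$ is aspherical and Seifert-fibered.
\end{theorem}

Indeed, the quotient is not virtually cyclic, so $H\cong\Z$ by the Hempel--Jaco theorem \cite[Theorem 11.1]{hempel}. The group $\pi_1(N)$ is freely indecomposable by \cite[Theorem 3.11]{sw}, so $N$ is irreducible, and it is Haken because $b_1(N)>0$. An orientable Haken manifold whose group has an infinite cyclic normal subgroup is Seifert-fibered \cite[Theorem VI.24]{jaco}.

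\begin{theorem}[{\cite[\S 2]{ms}; see also \cite[\S 5]{scott}}]\label{descent}
A compact $3$-manifold that is finitely covered by an aspherical Seifert-fibered manifold is Seifert-fibered.
\end{theorem}

The next two lemmas are well known.

\begin{lemma}\label{index}
Let $G$ be finitely generated, residually finite and not virtually abelian, and let $A\subset G$ be an abelian subgroup. Then $[\Gamma:\psi(A)]$ is unbounded as $\psi:G\to\Gamma$ ranges over the finite quotients of $G$.
\end{lemma}

\begin{proof}
Suppose that $n$ is a bound. The intersection $G_0$ of all subgroups of index at most $n$ has finite index in $G$, and $\psi(G_0)\subset\psi(A)$ for every $\psi$. So every $\psi$ kills $[G_0,G_0]$, and $G_0$ is abelian, a contradiction.
\end{proof}

\begin{lemma}\label{small}
Let $N$ be a compact orientable $3$-manifold with group $G$. Suppose that $vb_1(G)<\infty$ and that $G$ is not virtually $\Z^k$ for any $k\le 2$. Then $N$ is closed and aspherical, and it has a finite cover that is Seifert-fibered, hyperbolic, or a torus bundle with Anosov monodromy.
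\end{lemma}

\begin{proof}
If $N$ is not prime, then $G=G_1*G_2$ with nontrivial residually finite factors, not both of order $2$. Hence $G$ maps onto a free product of two nontrivial finite groups, not both of order $2$. Such a product is virtually non-abelian free, contradicting $vb_1(G)<\infty$. So $N$ is prime. Since $G$ is not virtually cyclic, $N$ is irreducible and aspherical.

Suppose that $S$ is a component of $\partial N$. Then $G$ has cohomological dimension at most $2$, so by hypothesis it is not virtually abelian. By duality, the first Betti number of a finite cover of $N$ is at least the total genus of its boundary. If $S$ has genus at least $2$, the total genus of its preimage exceeds the degree of the cover. If $S$ is a torus, the number of components of its preimage is unbounded by Lemma \ref{index}. Both cases contradict $vb_1(G)<\infty$, so $N$ is closed.

Now apply geometrization and Theorem \ref{lk}. If the monodromy of a torus bundle is not Anosov, it has a unipotent power, and then a finite cover is a circle bundle over the torus.
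\end{proof}

\subsection{Logarithmic forms and pencils}\label{forms}

Finite index subgroups of quasiprojective groups are quasiprojective, by the Riemann existence theorem. By the Lefschetz theorem \cite[Part II, \S 5.1]{gm} and resolution of singularities, any quasiprojective group can be written as
\[
G=\pi_1(X),\qquad X=Y\setminus D,
\]
where $Y$ is a smooth projective surface and $D$ is a divisor with simple normal crossings, possibly empty. We keep this notation from now on.

A {\bf meridian} of an irreducible curve is the oriented boundary of a small disk transverse to it at a general point. It is well defined up to conjugacy. If $U$ is a nonempty Zariski open subset of a smooth surface $V$, then $\pi_1(U)\to\pi_1(V)$ is onto, and its kernel is normally generated by the meridians of the curves in $V\setminus U$.

\begin{theorem}[{\cite[3.2.13, 3.2.14]{deligne}}]\label{deligne}
Global logarithmic forms on $(Y,D)$ are closed. The natural map
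\[
H^0(Y,\Omega^k_Y(\log D))\oplus\overline{H^0(Y,\Omega^k_Y)}\Ra H^k(X,\C)
\]
is bijective for $k=1$ and injective for $k=2$.
\end{theorem}

This follows from the degeneration of the logarithmic Hodge spectral sequence: the first summand is $F^kH^k(X,\C)$, and the second maps isomorphically onto $H^k(X,\C)/F^1=H^k(Y,\mathcal O_Y)$.

\begin{prop}\label{pencil}
Let $G$ be a quasiprojective group with $b_2(G)<2b_1(G)-6$. Then $G$ has a finitely generated normal subgroup $H$ such that $b_1(G/H)\ge2$ and $G/H$ is the fundamental group of a $2$-orbifold of finite type.
\end{prop}

\begin{proof}
Let $L=H^0(Y,\Omega^1_Y(\log D))$ and $L_0=H^0(Y,\Omega^1_Y)$ have dimensions $\ell$ and $q$, so that $b_1(G)=\ell+q$. We claim that $\alpha\wedge\beta=0$ for some linearly independent $\alpha,\beta\in L$.

Suppose not. Then the kernel of the wedge product $\bigwedge^2L\to H^0(Y,\Omega^2_Y(\log D))$ meets the cone of decomposable vectors only at $0$. For $\ell\ge2$ this cone has dimension $2\ell-3$. So the wedge product has rank at least $2\ell-3$, a bound which is trivial for $\ell\le1$. Likewise it has rank at least $2q-3$ on $\bigwedge^2L_0$. By Theorem \ref{deligne}, cup products of degree one classes span a subspace of $H^2(X,\C)$ of dimension at least $2(\ell+q)-6$. These products all come from $H^2(G,\C)$, contrary to the hypothesis. This proves the claim.

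Thus $\alpha=f\beta$ for a nonconstant rational function $f$. Since $\alpha$ and $\beta$ are closed, $df\wedge\beta=0$. So both forms restrict to zero on the general level curve of $f$.

Blow up $Y$ to make $f$ a morphism, and take the Stein factorization. Delete the preimage of $D$, the exceptional curves, and finitely many fibers. By Ehresmann's theorem, this leaves a Zariski open set $U\subset X$ that is a topological fiber bundle over a punctured curve $C$, whose fiber $F$ is a connected punctured curve. Let $H$ be the image of $\pi_1(F)$ in $G$. It is finitely generated, and it is normal because $\pi_1(U)\to G$ is onto. The periods of $\alpha$ and $\beta$ define two linearly independent homomorphisms $G\to\C$ vanishing on $H$. Hence $b_1(G/H)\ge2$.

Finally, $G/H$ is the quotient of $\pi_1(C)$ by the images of the meridians of the curves in $X\setminus U$. These curves lie in the deleted fibers, so each such image is a power of a loop around a puncture of $C$. Therefore $G/H$ is a $2$-orbifold group.
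\end{proof}

\subsection{Meridians in malnormal subgroups}

A subgroup $A\subset G$ is {\bf malnormal} if $gAg^{-1}\cap A$ is trivial for all $g\notin A$. In that case, any element commuting with a nontrivial element of $A$ lies in $A$.

\begin{prop}\label{meridian}
Suppose that $G=\pi_1(Y\setminus D)$ is residually finite and not virtually abelian. Suppose that a meridian of some component $E_1$ of $D$ is a nontrivial element of a malnormal infinite cyclic subgroup $A\subset G$. Then $vb_1(G)=\infty$.
\end{prop}

\begin{proof}
Dropping from $D$ the components with trivial meridian does not change $G$, so we may assume that all meridians are nontrivial. Let $E=E_1\cup\dots\cup E_m$ be the connected component of $D$ containing $E_1$. Let $W=\bigcup T_i$ be the usual plumbing of open tubular neighborhoods $T_i$ of the $E_i$, chosen disjoint from $D\setminus E$. Put $W^*=W\setminus E$ and $T_i^*=T_i\setminus E$. Then $T_i^*$ is a bundle of punctured disks whose fiber circle is the meridian $\gamma_i$ of $E_i$. For $i\ne j$, each component of $T_i^*\cap T_j^*$ is a product of two punctured disks.

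\smallskip
\noindent{\bf Step 1: The image of $\pi_1(W^*)$ lies in $A$, up to conjugacy.}
By a \emph{piece} we mean a component of the preimage of some $T_i^*$ in the universal cover of $X$. Lifting the fiber circles from the points of a piece $P$ determines a deck transformation $\gamma_P\ne1$, and $\gamma_{gP}=g\gamma_Pg^{-1}$. If two pieces $P$ and $Q$ meet, then $\gamma_P$ and $\gamma_Q$ commute, because a product of punctured disks has abelian fundamental group.

Choose $P$ with $\gamma_P\in A$, and let $\til W$ be the component of the preimage of $W^*$ containing $P$. Every piece $Q\subset\til W$ is joined to $P$ by a chain of overlapping pieces, so $\gamma_Q\in A$ by malnormality. If $g$ stabilizes $\til W$, then $g\gamma_Pg^{-1}=\gamma_{gP}\in A$, and so $g\in A$. The stabilizer of $\til W$ is the image of $\pi_1(W^*)$, so Step 1 is proved.

\smallskip
\noindent{\bf Step 2: A divisor of square zero.}
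Step 1 gives a homomorphism $\theta:H_1(W^*,\Z)\to A\cong\Z$ with $\theta(\gamma_1)\neq0$. Move $E_i$ inside $W$ into general position with respect to $E$, and remove small disks around the intersection points. The resulting surface in $W^*$ gives Mumford's relation $\sum_j(E_i\cdot E_j)\gamma_j=0$ in $H_1(W^*,\Z)$. Hence the divisor $R=\sum_j\theta(\gamma_j)E_j$ satisfies
\begin{equation}\label{null}
R\cdot E_i=0\qquad(1\le i\le m).
\end{equation}

\smallskip
\noindent{\bf Step 3: Finite covers.}
Let $\psi:G\to\Gamma$ be a finite quotient, and let $X'\to X$ be the corresponding Galois cover. Extend it to a morphism $p:Y'\to Y$ of smooth projective surfaces with $p^{-1}(X)=X'$. By Step 1, the preimage of $W^*$ has $k\ge[\Gamma:\psi(A)]$ components. Removing a curve does not disconnect a smooth surface, so $p^{-1}(W)$ also has $k$ components $W_1,\dots,W_k$. Each maps properly onto $W$.

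Write $p^*R=R_1+\dots+R_k$ with $R_a$ supported in $W_a$. Some curve in $W_a$ maps onto $E_1$, and its coefficient is a positive multiple of $\theta(\gamma_1)$. So the $R_a$ are nonzero divisors with disjoint supports, and in particular they are linearly independent. We have $R_a\cdot R_b=0$ for $a\ne b$. Since $p_*R_a$ is supported on $E$, \eqref{null} also gives
\[
R_a\cdot R_a=R_a\cdot p^*R=p_*R_a\cdot R=0.
\]
By the Hodge index theorem, the classes of the $R_a$ therefore span a subspace of $H^2(Y',\Q)$ of dimension at most one. In the exact sequence
\[
H^1(X',\Q)\Ra H^2(Y',X';\Q)\Ra H^2(Y',\Q),
\]
duality identifies the middle term with the space of $\Q$-divisors supported on $Y'\setminus X'$, and the second map with the cycle class map. That map has a kernel of dimension at least $k-1$. Thus $b_1(X')\ge[\Gamma:\psi(A)]-1$, which is unbounded by Lemma \ref{index}.
\end{proof}

\section{Quasiprojective three-manifold groups}

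We first apply Proposition \ref{meridian} to the two exceptional cases of Lemma \ref{small}. The first statement is a special case of the theorem of Arapura and Nori \cite{an}.

\begin{prop}\label{sol}
The group $G=\Z^2\rtimes_\Phi\Z$ of a torus bundle with Anosov monodromy $\Phi$ is not quasiprojective.
\end{prop}

\begin{proof}
The group $G$ is residually finite and not virtually abelian, $b_1(G)=1$, and $vb_1(G)\le3$. Let $\tau:G\to\Z$ be the projection. No nonzero power of $\Phi$ has eigenvalue $1$. So if $\tau(z)\ne0$, then $\tau$ is injective on the centralizer of $z$, which is therefore infinite cyclic.

Suppose that $G=\pi_1(Y\setminus D)$. Since $b_1(Y)$ is even, $b_1(Y)=0$, and $\tau$ does not factor through $\pi_1(Y)$. Hence $\tau(\gamma)\ne0$ for some meridian $\gamma$. We claim that the centralizer $A$ of $\gamma$ is malnormal. Suppose that $z\ne1$ and $gzg^{-1}$ both lie in $A$. They have the same image under $\tau$, so they are equal. Thus $g$ and $\gamma$ both lie in the cyclic centralizer of $z$, and $g\in A$. Proposition \ref{meridian} now gives $vb_1(G)=\infty$, a contradiction.
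\end{proof}

The next theorem is due to Carlson and Toledo. The proof below is the deformation argument of Hitchin \cite{hitchin} and Simpson \cite[\S 4]{simpson}, written out for $\Hy^3$.

\begin{theorem}[\cite{ct}]\label{ct}
The group $G$ of a closed orientable hyperbolic $3$-manifold $N$ is not the fundamental group of a smooth projective variety $Y$.
\end{theorem}

\begin{proof}
Suppose that it is. By Eells--Sampson \cite{es}, the isomorphism $\pi_1(Y)\cong G$ is induced by a harmonic map $u:Y\to N$. Let $\nabla$ be the pulled back Levi-Civita connection on $u^*TN\otimes\C$. Define an endomorphism-valued $1$-form by the cross product, $\phi(v)s=du(v)\times s$, and split it into types as $\phi=\phi'+\phi''$. Since $N$ has curvature $-1$ and its connection is torsion-free, $F_\nabla=\phi\wedge\phi$ and $d_\nabla\phi=0$.

Sampson's theorem \cite{sampson} says that a harmonic map from a compact K\"ahler manifold to a locally symmetric space of noncompact type is pluriharmonic, and that the curvature operator of the target vanishes on pairs of vectors in $du(T^{1,0})$. Here this means that $d_\nabla\phi'=d_\nabla\phi''=0$ and $\phi'\wedge\phi'=\phi''\wedge\phi''=0$. Consequently
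\[
\nabla_t=\nabla+\sqrt{-1}\,(t\phi'+t^{-1}\phi'')
\]
is flat for every $t\in\C^*$. Its holonomy $\rho_t:G\to SO_3(\C)$ depends holomorphically on $t$, and $\rho_{-1}=\overline{\rho_1}$.

The connection $\nabla_1$ is pulled back from the standard flat connection on $TN\otimes\C$, whose holonomy is the inclusion of $G$ as a cocompact lattice in $\mathrm{Isom}^+(\Hy^3)\cong SO_3(\C)$. By Weil's local rigidity theorem \cite{weil}, every nearby representation is conjugate to this one. So for each $g\in G$, the holomorphic function $t\mapsto\tr\rho_t(g)$ is constant. Comparing $t=1$ and $t=-1$, we find that $\tr\rho_1(g)$ is real for all $g$. But a lattice in $SO_3(\C)$ is Zariski dense in the underlying real algebraic group \cite{borel}, on which $\mathrm{Im}\tr$ is a nonzero polynomial function. This is a contradiction.
\end{proof}

\begin{prop}\label{hyp}
If the group $G$ of a closed orientable hyperbolic $3$-manifold is quasiprojective, then $vb_1(G)=\infty$.
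\end{prop}

\begin{proof}
Write $G=\pi_1(Y\setminus D)$. By Theorem \ref{ct}, some meridian is nontrivial. The stabilizer in $G$ of its axis in $\Hy^3$ is infinite cyclic and malnormal, so Proposition \ref{meridian} applies.
\end{proof}

We can now prove Theorem \ref{main0}, in a form that also contains \cite[Theorem 3.4]{bm}.

\begin{theorem}\label{main}
Let $N$ be a compact $3$-manifold whose fundamental group $G$ is quasiprojective. Then at least one of the following holds:
\begin{enumerate}
\item $N$ is closed and Seifert-fibered;
\item $G$ is virtually free;
\item $N$ is Seifert-fibered with nonempty boundary, and $G$ is virtually $\Z\times F_n$ for some $n\ge1$;
\item $G$ is virtually the group of a closed surface.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that (2) and (4) fail; in particular $G$ is not virtually $\Z^k$ for any $k\le2$. A Seifert-fibered manifold with nonempty boundary is finitely covered by the product of a circle and a surface with boundary. So it is enough to prove that $N$ is Seifert-fibered. By Theorem \ref{descent}, it is enough to find a finite cover of $N$ that is aspherical and Seifert-fibered. Our hypotheses, including the convention on $\partial N$, pass to finite covers. We may therefore replace $N$ by a finite cover at will, and we take $N$ to be orientable.

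\smallskip
\noindent{\bf Case 1: $vb_1(G)=\infty$.}
Pass to a cover with $b_1(G)\ge7$. We have $b_2(N)\le b_1(N)$. This is Poincar\'e duality if $N$ is closed, and otherwise it follows from $\chi(N)=\frac12\chi(\partial N)\le0$. Hence
\[
b_2(G)\le b_2(N)\le b_1(G)<2b_1(G)-6.
\]
Let $H$ be the subgroup given by Proposition \ref{pencil}. The infinite $2$-orbifold group $G/H$ is virtually free or virtually a closed surface group \cite[Theorem 2.5]{scott}, so $H$ is nontrivial. By Theorem \ref{normal}, $N$ is aspherical and Seifert-fibered.

\smallskip
\noindent{\bf Case 2: $vb_1(G)<\infty$.}
By Lemma \ref{small}, $N$ is closed and aspherical, and some finite cover is Seifert-fibered, hyperbolic, or an Anosov torus bundle. Propositions \ref{hyp} and \ref{sol} exclude the last two possibilities.
\end{proof}

\subsection{Consequences and remarks}

Theorem \ref{main} includes the answer given in \cite{bm} to \cite[Question 8.3]{fs} on graph manifolds.

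\begin{cor}
A closed orientable prime $3$-manifold with quasiprojective fundamental group is Seifert-fibered.
\end{cor}

\begin{proof}
If the manifold is aspherical, its group has cohomological dimension $3$, so alternative (1) holds. Otherwise it is spherical or $S^2\times S^1$.
\end{proof}

\begin{rmk}
Theorem \ref{ct} and Proposition \ref{hyp} serve only to show that $vb_1=\infty$ in the closed hyperbolic case. A reader willing to quote this from \cite{agol} can omit both. The proof then consists of Propositions \ref{pencil}, \ref{meridian} and \ref{sol}, together with classical $3$-manifold topology.
\end{rmk}

\begin{rmk}\label{rp2}
Suppose that projective planes are allowed in $\partial N$. Theorem \ref{main} applies to the orientation double cover with its boundary spheres capped off. So $G$ is virtually free, or virtually a surface group, or this capped double cover is Seifert-fibered.

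One cannot conclude that $N$ itself is Seifert-fibered. Remove small open balls around the eight fixed points of $-1$ on the $3$-torus, and let $N$ be the quotient by $\pm1$. Its boundary consists of eight projective planes, so $N$ is not Seifert-fibered. Its group $\Z^3\rtimes\{\pm1\}$ is neither virtually free nor virtually a surface group. Yet this group is quasiprojective, being the fundamental group of the quotient of $(\C^*)^3\setminus\{\pm1\}^3$ by the free involution $z\mapsto z^{-1}$.
\end{rmk}

\begin{thebibliography}{ZZZZZ}

\bibitem[Ag]{agol} I. Agol, The virtual Haken conjecture. With an appendix by I. Agol, D. Groves and J. Manning. {\em Doc. Math.} {\bf 18} (2013), 1045--1087.

\bibitem[ArNo]{an} D. Arapura and M. Nori, Solvable fundamental groups of algebraic varieties and K\"ahler manifolds. {\em Compositio Math.} {\bf 116} (1999), 173--188.

\bibitem[AFW]{afw} M. Aschenbrenner, S. Friedl and H. Wilton, {\em 3-Manifold Groups}. EMS Series of Lectures in Mathematics, 2015.

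\bibitem[Bau]{bauer} I. Bauer, Irrational pencils on non-compact algebraic manifolds. {\em Internat. J. Math.} {\bf 8} (1997), 441--450.

\bibitem[BiMj]{bm} I. Biswas and M. Mj, Quasiprojective three-manifold groups and complexification of three-manifolds. arXiv:1402.6418.

\bibitem[Bo]{borel} A. Borel, Density properties for certain subgroups of semi-simple groups without compact components. {\em Ann. of Math.} {\bf 72} (1960), 179--188.

\bibitem[CaTo]{ct} J. A. Carlson and D. Toledo, Harmonic mappings of K\"ahler manifolds to locally symmetric spaces. {\em Publ. Math. IH\'ES} {\bf 69} (1989), 173--201.

\bibitem[Ca]{cat} F. Catanese, Fibred K\"ahler and quasi-projective groups. {\em Adv. Geom.} (2003), suppl., S13--S27.

\bibitem[De]{deligne} P. Deligne, Th\'eorie de Hodge II. {\em Publ. Math. IH\'ES} {\bf 40} (1971), 5--57.

\bibitem[DPS]{dps} A. Dimca, S. Papadima and A. I. Suciu, Quasi-K\"ahler groups, 3-manifold groups, and formality. {\em Math. Z.} {\bf 268} (2011), 169--186.

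\bibitem[DiSu]{ds} A. Dimca and A. I. Suciu, Which 3-manifold groups are K\"ahler groups? {\em J. Eur. Math. Soc.} {\bf 11} (2009), 521--528.

\bibitem[EeSa]{es} J. Eells and J. H. Sampson, Harmonic mappings of Riemannian manifolds. {\em Amer. J. Math.} {\bf 86} (1964), 109--160.

\bibitem[FrSu]{fs} S. Friedl and A. I. Suciu, K\"ahler groups, quasi-projective groups, and 3-manifold groups. {\em J. Lond. Math. Soc.} {\bf 89} (2014), 151--168.

\bibitem[GoMa]{gm} M. Goresky and R. MacPherson, {\em Stratified Morse Theory}. Springer, 1988.

\bibitem[GrLa]{gl} M. Green and R. Lazarsfeld, Higher obstructions to deforming cohomology groups of line bundles. {\em J. Amer. Math. Soc.} {\bf 4} (1991), 87--103.

\bibitem[He1]{hempel} J. Hempel, {\em 3-Manifolds}. Ann. of Math. Stud. 86, Princeton Univ. Press, 1976.

\bibitem[He2]{hempel-rf} J. Hempel, Residual finiteness for 3-manifolds. In {\em Combinatorial Group Theory and Topology}, Ann. of Math. Stud. 111, Princeton Univ. Press, 1987, 379--396.

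\bibitem[Hi]{hitchin} N. J. Hitchin, The self-duality equations on a Riemann surface. {\em Proc. London Math. Soc.} {\bf 55} (1987), 59--126.

\bibitem[Ja]{jaco} W. Jaco, {\em Lectures on Three-Manifold Topology}. CBMS Regional Conf. Ser. in Math. 43, Amer. Math. Soc., 1980.

\bibitem[KaMa]{km} J. Kahn and V. Markovic, Immersing almost geodesic surfaces in a closed hyperbolic three manifold. {\em Ann. of Math.} {\bf 175} (2012), 1127--1190.

\bibitem[Koj]{kojima} S. Kojima, Finite covers of 3-manifolds containing essential surfaces of Euler characteristic $=0$. {\em Proc. Amer. Math. Soc.} {\bf 101} (1987), 743--747.

\bibitem[Ko1]{ko1} D. Kotschick, Three-manifolds and K\"ahler groups. {\em Ann. Inst. Fourier} {\bf 62} (2012), 1081--1090.

\bibitem[Ko2]{ko2} D. Kotschick, K\"ahlerian three-manifold groups. arXiv:1301.1311.

\bibitem[Lu]{luecke} J. Luecke, Finite covers of 3-manifolds containing essential tori. {\em Trans. Amer. Math. Soc.} {\bf 310} (1988), 381--391.

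\bibitem[MeSc]{ms} W. H. Meeks III and P. Scott, Finite group actions on 3-manifolds. {\em Invent. Math.} {\bf 86} (1986), 287--346.

\bibitem[Mu]{mumford} D. Mumford, The topology of normal singularities of an algebraic surface and a criterion for simplicity. {\em Publ. Math. IH\'ES} {\bf 9} (1961), 5--22.

\bibitem[No]{nori} M. V. Nori, Zariski's conjecture and related problems. {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 16} (1983), 305--344.

\bibitem[PaTi]{pt} R. Pardini and S. Tirabassi, Numerical inequalities for quasi-projective surfaces. arXiv:2603.27596.

\bibitem[Sa]{sampson} J. H. Sampson, Applications of harmonic maps to K\"ahler geometry. {\em Contemp. Math.} {\bf 49} (1986), 125--134.

\bibitem[Sc]{scott} P. Scott, The geometries of 3-manifolds. {\em Bull. London Math. Soc.} {\bf 15} (1983), 401--487.

\bibitem[ScWa]{sw} P. Scott and C. T. C. Wall, Topological methods in group theory. In {\em Homological Group Theory}, London Math. Soc. Lecture Note Ser. 36, Cambridge Univ. Press, 1979, 137--203.

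\bibitem[Si]{simpson} C. T. Simpson, Higgs bundles and local systems. {\em Publ. Math. IH\'ES} {\bf 75} (1992), 5--95.

\bibitem[To]{totaro} B. Totaro, The topology of smooth divisors and the arithmetic of abelian varieties. {\em Michigan Math. J.} {\bf 48} (2000), 611--624.

\bibitem[We]{weil} A. Weil, On discrete subgroups of Lie groups II. {\em Ann. of Math.} {\bf 75} (1962), 578--602.

\bibitem[Wi]{wise} D. T. Wise, {\em The Structure of Groups with a Quasiconvex Hierarchy}. Ann. of Math. Stud. 209, Princeton Univ. Press, 2021.

\end{thebibliography}

\end{document}
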